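# A Separator Approach to Optimal Cyclic Scheduling on a Fixed Number of Processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a loop of $n$ unit-time tasks with uniform dependences, repeated indefinitely on $m$ identical processors. The objective is maximum throughput. We solve this problem, also known as software pipelining, exactly for every fixed $m$. For periodic (modulo) schedules, we construct a list of $O(n^{2m})$ retimings that always contains an optimal one, and obtain the minimum period in polynomial time. For unrestricted schedules, we compute the optimal cycle time in time polynomial in the size of the loop and its largest dependence distance. Both algorithms are reductions to the recently solved acyclic problem. We also prove that polynomial unrolling is optimal for strongly connected loops, and that the cycle time of any loop is determined by its total work or by at most $m-1$ of its strong components. On two processors, unrolling twice is always optimal and one maximum matching gives the answer. On four processors, no constant amount of unrolling suffices.

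## I. Introduction

Signal processing kernels, inner loops of programs and production lines all repeat a fixed set of tasks many times. A task may need results from the current iteration or from earlier ones. High throughput requires overlapping the iterations while respecting these dependences and the number of processors.

The usual measure of performance is the *cycle time*, the long-run time per iteration. Compilers look for a schedule that repeats after every iteration, which is called modulo scheduling [1], [2], or after every $K$ iterations if the loop is unrolled. With unlimited processors, the optimal cycle time is a maximum cycle ratio [3], and the effects of retiming and unrolling are well understood [4].

With finitely many identical processors the problem is NP-hard in general [5]. In [6], the two-processor unit-time problem is solved when each iteration ends in a special task from which all loop-carried dependences start. Algorithms for several periodic variants, including a unit-time one, are reported in [7]. For general loops, the available methods are approximations or exhaustive searches. The methods in [8]–[10] choose one retiming heuristically and then schedule an acyclic graph. In [11], the guarantees of Graham and Coffman–Graham list scheduling are transferred to strongly connected, non-reentrant loops. Exact methods use integer programming or SMT solvers [12].

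Any exact algorithm for general unit-time loops must solve the acyclic problem $Pm\,|\,\mathrm{prec},p_j=1\,|\,C_{\max}$. That problem is NP-hard when $m$ is part of the input [13] and polynomial for $m=2$ [14], [15]. The case $m=3$ was on the open list of Garey and Johnson [16]. It was shown to be polynomial in 2026 [17], and this was extended to every fixed $m$ in [18]. These results leave the cyclic problem open. A loop can have exponentially many retimings, and the natural bound on the length of an optimal repeating pattern is also exponential.

In this work, we remove both obstacles. For every fixed $m$ we find an optimal modulo schedule in polynomial time. We also find the optimal cycle time over all schedules, in polynomial time when dependence distances are written in unary. To our knowledge, neither result was known for any $m\ge3$.

Our main tool is a time slot whose few jobs determine everything executed before it. Such slots go back to [19], [20], and we use them in the form introduced in [17]. We show that they can be created without destroying periodicity, and that they allow long cycles to be cut into short ones. Our reduction to $m-1$ components is a cyclic counterpart of the median technique of [21], and is proved by linear programming duality. For two processors we extend the matching method of [14]. The closest earlier result there is [11], since Coffman–Graham lists are optimal for $m=2$. We add a closed formula, valid for all loops, and the bound $K=2$.

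Section II gives the model, and Section III restates it in terms of retimings and separators. Section IV treats periodic schedules and Section V treats unrestricted ones. Section VI gives examples that limit possible improvements, and Section VII gives an application. The longer proofs are in the Appendix.

## II. Model

A *loop* is a directed multigraph $G=(V,E)$ on $n\ge1$ *tasks*. Each arc $e$ has an integer *distance* $h(e)\ge0$, and every circuit has positive total distance. Let $\eta=\max\{1,\max_e h(e)\}$.

The *job* $(v,i)\in V\times\mathbb Z$ is the execution of task $v$ in iteration $i$. An arc $e=(u,v)$ requires $(u,i)$ to precede $(v,i+h(e))$ for all $i$. The transitive closure of these requirements is a strict partial order $\prec$, to which the words predecessor and successor refer. Tasks may be reentrant. A self-loop of distance 1 forbids this where desired.

A *schedule* of a set of jobs assigns an integer slot $t(x)$ to each of them, so that $x\prec y$ implies $t(x)<t(y)$ and no slot receives more than $m$ jobs. Throughout, $m$ is a constant.

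Let $C(N)$ be the least number of consecutive slots needed for iterations $0,\dots,N-1$. Schedules can be concatenated, so $C$ is subadditive. The *optimal cycle time* is

$$\lambda^*=\lim_{N\to\infty}\frac{C(N)}N=\inf_N\frac{C(N)}N. \tag{1}$$

No infinite schedule has a smaller long-run time per iteration. Concatenating optimal schedules for $1,2,3,\dots$ iterations attains $\lambda^*$. Real start times do not lower $\lambda^*$, since they can be rounded down.

A schedule of all jobs is *$K$-periodic* with integer period $W\ge1$ if $t(v,i+K)=t(v,i)+W$ for all $v,i$. Let $W(K)$ be the least such period, so that $W(1)$ is the minimum initiation interval of modulo scheduling. A schedule of $K$ iterations can be repeated, and a $K$-periodic schedule completes $N$ iterations in $NW/K+O(1)$ slots. Hence

$$K\lambda^*\le W(K)\le C(K),\qquad \lambda^*=\inf_K W(K)/K. \tag{2}$$

The *unrolled loop* $G^K$ has tasks $(v,a)$ for $0\le a<K$. Each arc $e=(u,v)$ gives arcs from $(u,a)$ to $(v,(a+h(e))\bmod K)$ of distance $\lfloor(a+h(e))/K\rfloor$. Its 1-periodic schedules are the $K$-periodic schedules of $G$.

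We want to compute $W(K)$ and $\lambda^*$. We use the following known result.

> **Theorem 1** ([14], [15] for $m=2$; [17, Thm. 1.1] for $m=3$; [18, Thm. 1.1] for all $m\ge3$). For each fixed $m$, a minimum-makespan schedule of an explicitly given finite partial order of unit jobs on $m$ identical processors can be computed in polynomial time.

References [17] and [18] are recent preprints. We use Theorem 1 only as a subroutine in Corollaries 1–3. Theorems 2–6 do not depend on it.

## III. Retiming and Separator Formulation

An *ideal* is a set of jobs closed under taking predecessors. For $r\in\mathbb Z^V$, let $I(r)=\{(v,i):i<r_v\}$. This set is an ideal exactly when

$$r_v\le r_u+h(e)\quad\text{for every arc } e=(u,v). \tag{3}$$

We call such a vector a *state*. Up to sign, states are the legal retimings of [22].

The *body* of a state is $B(r)=I(r+\mathbf 1)\setminus I(r)=\{(v,r_v):v\in V\}$. Repeating a schedule of $B(r)$ gives a 1-periodic schedule. Conversely, any full period of a 1-periodic schedule executes a body. Writing $\mathrm{OPT}$ for the minimum makespan, we get the identity behind [8]–[10]:

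$$W(1)=\min_{r}\ \mathrm{OPT}(B(r)). \tag{4}$$

The difficulty is the number of states. We will restrict attention to states that can be named by $m$ jobs.

For a set $X$ of jobs, let $X^\uparrow$ consist of $X$ and all successors of its jobs. Let $X^\downarrow$ consist of all strict predecessors of its jobs. For an ideal $H$, define

$$P(H,X)=(H\setminus X^\uparrow)\cup X^\downarrow .$$

> **Definition** (*Inversion*). Let $t$ be a schedule of $J$ and let $H$ be an ideal. An inversion is a pair $x\in J\cap H$, $y\in J\setminus H$ with $t(y)<t(x)$, such that all predecessors of $x$ in $J$ are scheduled before $t(y)$ and all successors of $y$ in $J$ are scheduled after $t(x)$.

Exchanging the slots of the two jobs of an inversion gives another schedule.

> **Lemma 1.** Let $I\subseteq H\subseteq I'$ be ideals, and let $t$ be a schedule of $J=I'\setminus I$ with no inversion. Let $\alpha\le\beta$ be slots such that every job scheduled before $\alpha$ is in $H$ and no job scheduled after $\beta$ is in $H$. Then some slot $\sigma\in[\alpha,\beta]$, with job set $X$, satisfies
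> $$I\cup\{x\in J:t(x)<\sigma\}=P(H,X).$$

*Proof:* Given in Appendix A. ∎

We call $\sigma$ a *separator*. For finite schedules, the existence of separators and the formula $P(H,X)$ are due to [17]. We include a proof because we also need infinite schedules and idle processors.

## IV. Periodic Schedules

In a periodic schedule, an exchange has to be made in all iterations at once, and its copies may interfere with each other. We show that when they can interfere, one of the two tasks can instead be moved by a whole period. A single quadratic potential decreases in both cases, so Lemma 1 applies to some optimal periodic schedule.

> **Theorem 2.** Given a loop, with distances in binary, one can list in polynomial time at most $(4n^2+n+1)^m$ states, one of which attains the minimum in (4).

*Proof:* Given in Appendix B. ∎

Applying Theorem 2 to $G^K$, and Theorem 1 to each listed body, solves the periodic problem.

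> **Corollary 1.** For fixed $m$, a $K$-periodic schedule of minimum period can be computed in time polynomial in $K$ and the binary size of $G$. In particular, unit-time modulo scheduling is solvable in polynomial time.

### A. Two Processors

For $m=2$ no enumeration is needed. Let $d(u,v)$ be the least total distance of a walk from $u$ to $v$, or $\infty$ if there is none. Let $\Gamma(G)$ be the undirected graph on $V$ in which distinct $u,v$ are adjacent when $d(u,v)+d(v,u)\ge2$. Write $\nu$ for the size of a maximum matching.

> **Theorem 3.** On two processors, every loop satisfies
> $$W(1)=n-\nu(\Gamma(G)),\qquad \lambda^*=\frac{W(2)}2=n-\frac{\nu(\Gamma(G^2))}2 .$$

*Proof:* Given in Appendix C. ∎

Thus $\lambda^*$ is a multiple of $1/2$, and it is computable in polynomial time even for binary distances.

## V. Unrestricted Schedules

Let $V_1,\dots,V_c$ be the strongly connected components of $G$, with sizes $n_1,\dots,n_c$. We refer to them simply as components.

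Deleting the arcs between components does not change $W(K)$. Indeed, take a $K$-periodic schedule that ignores those arcs, number the components in topological order, and delay component $j$ by $jM$ periods. The load of each slot is unchanged, and for large $M$ all deleted arcs are respected. By (2), $\lambda^*$ is unchanged too. *In this section and in Appendices D–G, we therefore assume that no arc joins different components.*

Put $D=n\eta$. By (3), every state satisfies

$$|r_u-r_v|\le D\quad\text{whenever $u,v$ lie in the same component.} \tag{5}$$

> **Definition** (*Runs*). A run of length $T$ is a sequence of states $r(0)\le\dots\le r(T)$ such that, for $0\le\tau<T$ and all arcs $e=(u,v)$,
> $$\sum_{z\in V}\big(r_z(\tau+1)-r_z(\tau)\big)\le m,\qquad r_v(\tau+1)\le r_u(\tau)+h(e). \tag{6}$$
> Two states are *equivalent* if their difference is constant on each component. A run is *closed* if $T\ge1$ and its end states are equivalent. Its *gain* is the vector $k\in\mathbb Z_{\ge0}^c$, where $k_j$ is the value of $r(T)-r(0)$ on $V_j$.

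A run executes $I(r(\tau+1))\setminus I(r(\tau))$ in slot $\tau$, and by (6) this is a schedule. Translating a run by a vector that is constant on each component gives another run. To *sort* a schedule is to reassign the slots used by each task to its jobs in order of iteration.

> **Lemma 2.** Let $r\le r'$ be states. Sorting a schedule of $I(r')\setminus I(r)$ in $T$ slots gives a run of length $T$ from $r$ to $r'$.

*Proof:* Number the slots from 0. Let $r_v(\tau)$ be $r_v$ plus the number of jobs of $v$ scheduled before $\tau$. Fix an arc $e=(u,v)$. Among the jobs of $v$ in slots up to $\tau$, at most $r_u+h(e)-r_v$ have index below $r_u+h(e)$. So at least $r_v(\tau+1)-r_u-h(e)$ of them have index $i\ge r_u+h(e)$. Their predecessors $(u,i-h(e))$ are distinct, lie in $I(r')\setminus I(r)$, and are scheduled before $\tau$. There are at most $r_u(\tau)-r_u$ such jobs, which gives (6). ∎

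This proof also holds when arcs between components are present.

### A. Properties of Closed Runs

There may be exponentially many inequivalent states, so a long run need not visit any class twice. We show that it can be rearranged so that it does. Define

$$Q=\big(n(D+m)+1\big)^m(D+1)^c,\qquad L=\big(2nD(Q+1)\big)^c .$$

> **Theorem 4.** For every closed run with length $T$ and gain $k$, there are closed runs of length at most $L$ whose lengths sum to $T$ and whose gains sum to $k$.

*Proof:* We use induction on the number of components that make progress, and create many separators by Lemma 1. The details are given in Appendix D. ∎

For a nonzero $k\in\mathbb Z_{\ge0}^c$, let $G^k$ be the loop in which component $j$ is unrolled $k_j$ times, or deleted if $k_j=0$. Let $W(k)$ be the least period of a 1-periodic schedule of $G^k$.

> **Theorem 5.** With $k$ ranging over the nonzero vectors of $\{0,\dots,mL\}^c$,
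> $$\lambda^*=\min\Big\{\sum_k\mu_kW(k)\ :\ \sum_k\mu_kk\ge\mathbf 1,\ \mu\ge0\Big\}. \tag{7}$$
> Moreover, $C(N)\le N\lambda^*+3c(nmL)^2$ for all $N$.

*Proof:* Given in Appendix E. ∎

For $c=1$, the right side of (7) is $\min_{K\le mL}W(K)/K$. Together with Corollary 1, this gives the following.

> **Corollary 2.** Every strongly connected loop has a $K$-periodic schedule with cycle time exactly $\lambda^*$ and $K=O(n^{2m+3}\eta^{m+2})$. It can be computed in time polynomial in $|V|+|E|$ and $\eta$.

### B. Loops with Many Components

The program (7) has polynomial size only when $c$ is bounded. The next result shows that this is enough. For a nonempty set $S$ of components, let $G_S$ be the loop that they form.

> **Theorem 6.** Every loop satisfies
> $$\lambda^*(G)=\max\Big\{\frac nm,\ \max_{1\le|S|\le m-1}\lambda^*(G_S)\Big\},$$
> where a maximum over no sets is 0.

*Proof:* Given in Appendix F. ∎

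The proof assigns a price to the progress of each component. For any prices, the $m$ most valuable components can keep all processors busy, and only the first $m-1$ of them need to be scheduled carefully. Theorems 5 and 6 together solve the unrestricted problem.

> **Corollary 3.** For fixed $m$, the optimal cycle time $\lambda^*$ of any loop is rational and can be computed exactly in time polynomial in $|V|+|E|$ and $\eta$. For every $\varepsilon\in(0,1]$, a periodic schedule with cycle time at most $(1+\varepsilon)\lambda^*$ can be computed in time polynomial in $|V|+|E|$, $\eta$ and $1/\varepsilon$.

*Proof:* Given in Appendix G. ∎

## VI. Examples

### A. Unbounded Unrolling on Four Processors

Theorem 3 might suggest that the unrolling factor can be bounded in terms of $m$ alone. This fails for $m=4$.

Fix $q\ge1$. Take a task $s$ and two *branches*, each with $2q$ layers of sizes $2,1,2,1,\dots,2,1$. Arcs of distance 0 lead from $s$ to both first layers, and from every task of a layer to every task of the next layer in its branch. Arcs of distance 1 lead from both last layers to $s$. Add a *ring* $b_1\to\dots\to b_{2q+1}\to b_1$, whose last arc has distance 1 and whose other arcs have distance 0. Finally, add arcs $s\to b_1$ and $b_1\to s$ of distance 1. The loop is strongly connected and has $n=8q+2$ tasks. We claim that

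$$\lambda^*=2q+2-\frac1{q+1}. \tag{8}$$

Consider a $K$-periodic schedule with period $W$. Let $T_i=t(s,i+1)-t(s,i)\ge2q+1$, and let $R_i$ count the ring jobs in slots $[t(s,i),t(s,i+1))$. The ring jobs form a chain, so $R_i\le T_i$. If $T_i=2q+1$, the branches fill $q$ slots completely, so $R_i\le q+1$. In all cases $R_i\le(q+1)(T_i-2q)$. Summing over a period gives $K(2q+1)\le(q+1)(W-2qK)$. By (2), this is the lower bound in (8).

For the upper bound, use two kinds of iteration. A *slow* one delays one branch by a slot, takes $2q+2$ slots, and leaves room for a ring job in each. A *fast* one takes $2q+1$ slots and leaves room for $q+1$ ring jobs. Repeat $q$ slow iterations followed by a fast one, starting $(b_1,0)$ together with $(s,0)$. Each repetition takes $(q+1)(2q+2)-1$ slots and executes $(q+1)(2q+1)$ ring jobs. We have $0\le t(s,i)-t(b_1,i)\le q$ for all $i$, so both arcs between $s$ and $b_1$ are respected. This proves (8).

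Every optimal $K$-periodic schedule of this loop therefore has $K$ divisible by $q+1=(n+6)/8$.

### B. Acyclic Instances

Given an acyclic instance with optimal makespan $T$, give all its arcs distance 0. Add a task $z$, with arcs $v\to z$ of distance 0 and $z\to v$ of distance 1 for every other task $v$. Iterations cannot overlap, so $\lambda^*=W(1)=T+1$.

Known acyclic lower bounds therefore carry over. Both of our problems are NP-hard if $m$ is part of the input, or if $m=2$ and tasks may have length 1 or 2 [13]. They are also W[2]-hard with parameter $m$ [23].

## VII. Application to Dataflow Graphs with Finite Buffers

Consider a connected dataflow graph of unit-time actors, in which each firing consumes one token from every input channel and produces one on every output channel. A channel from $u$ to $v$ with $h$ initial tokens is an arc of distance $h$. A buffer capacity $b\ge h$ is modeled, as usual, by a reverse arc of distance $b-h$.

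If all buffers are finite and the system is free of deadlock, the result is a strongly connected loop. By Corollary 2, its maximum throughput on a fixed number of cores is attained by a static schedule whose length is polynomial in the number of actors and the largest buffer capacity. That schedule can be found in time polynomial in the size of the graph and this capacity.

## VIII. Conclusion

We showed that cyclic scheduling of unit-time tasks on a fixed number of processors reduces exactly to polynomially many acyclic instances. This yields optimal modulo schedules, the optimal cycle time over all schedules, and optimal repeating patterns of polynomial length for strongly connected loops.

The exponents are large, and we make no practical claim beyond the two-processor formula. For $m\ge3$, our algorithm for $\lambda^*$ needs unary distances, and we leave the binary case open. It would also be interesting to determine how much unrolling is needed in the worst case, in particular on three processors.

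## References

[1] B. R. Rau and C. D. Glaeser, "Some scheduling techniques and an easily schedulable horizontal architecture for high performance scientific computing," *Proc. MICRO*, 1981.

[2] M. Lam, "Software pipelining: An effective scheduling technique for VLIW machines," *Proc. PLDI*, 1988.

[3] R. Reiter, "Scheduling parallel computations," *J. ACM*, vol. 15, 1968.

[4] L.-F. Chao and E. H.-M. Sha, "Scheduling data-flow graphs via retiming and unfolding," *IEEE Trans. Parallel Distrib. Syst.*, vol. 8, 1997.

[5] C. Hanen and A. Munier, "A study of the cyclic scheduling problem on parallel processors," *Discrete Appl. Math.*, vol. 57, 1995.

[6] A. Munier, "The complexity of a cyclic scheduling problem with identical machines and precedence constraints," *Eur. J. Oper. Res.*, vol. 91, 1996.

[7] N. S. Grigorieva, "Cyclic scheduling problems for multiprocessor system," *Zap. Nauchn. Sem. POMI*, vol. 539, 2024.

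[8] F. Gasperoni and U. Schwiegelshohn, "Generating close to optimum loop schedules on parallel processors," *Parallel Process. Lett.*, vol. 4, 1994.

[9] P.-Y. Calland, A. Darte, and Y. Robert, "Circuit retiming applied to decomposed software pipelining," *IEEE Trans. Parallel Distrib. Syst.*, vol. 9, 1998.

[10] A. Darte and G. Huard, "Loop shifting for loop compaction," *Int. J. Parallel Program.*, vol. 28, 2000.

[11] P. Chrétienne, "List schedules for cyclic scheduling," *Discrete Appl. Math.*, vol. 94, 1999.

[12] J.-W. Roorda, "Optimal software pipelining using an SMT-solver," arXiv:2601.21842, 2026.

[13] J. D. Ullman, "NP-complete scheduling problems," *J. Comput. Syst. Sci.*, vol. 10, 1975.

[14] M. Fujii, T. Kasami, and K. Ninomiya, "Optimal sequencing of two equivalent processors," *SIAM J. Appl. Math.*, vol. 17, 1969; erratum, vol. 20, 1971.

[15] E. G. Coffman, Jr. and R. L. Graham, "Optimal scheduling for two-processor systems," *Acta Informatica*, vol. 1, 1972.

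[16] M. R. Garey and D. S. Johnson, *Computers and Intractability*. Freeman, 1979.

[17] OpenAI, "A polynomial-time algorithm for three-machine unit-job scheduling," preprint, github.com/openai/math, Sept. 2026.

[18] K. Jansen, "Precedence constraint scheduling on a fixed number of machines," arXiv:2611.09392, 2026.

[19] D. Dolev and M. K. Warmuth, "Scheduling precedence graphs of bounded height," *J. Algorithms*, vol. 5, 1984.

[20] J. Nederlof, C. M. F. Swennenhuis, and K. Węgrzycki, "A subexponential time algorithm for makespan scheduling of unit jobs with precedence constraints," *Proc. SODA*, 2025.

[21] D. Dolev and M. K. Warmuth, "Scheduling flat graphs," *SIAM J. Comput.*, vol. 14, 1985.

[22] C. E. Leiserson and J. B. Saxe, "Retiming synchronous circuitry," *Algorithmica*, vol. 6, 1991.

[23] H. L. Bodlaender and M. R. Fellows, "W[2]-hardness of precedence constrained K-processor scheduling," *Oper. Res. Lett.*, vol. 18, 1995.

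[24] L. Lovász and M. D. Plummer, *Matching Theory*. North-Holland, 1986.

## Appendix

### A. Proof of Lemma 1

Call a slot *blocking* if every job of $H$ scheduled after it has a predecessor in it. Slot $\beta$ is blocking vacuously. Let $\sigma$ be the first blocking slot with $\sigma\ge\alpha$. Let $X$ be its job set, and let $F=I\cup\{x\in J:t(x)<\sigma\}$.

The set $F$ is an ideal that contains $X^\downarrow$ and is disjoint from $X^\uparrow$. Since $\sigma$ is blocking, $H\setminus X^\uparrow\subseteq F$. It remains to show that $F\setminus H\subseteq X^\downarrow$.

Suppose not, and choose $y\in F\setminus(H\cup X^\downarrow)$ in the latest possible slot $s$. This job lies in $J$ because $I\subseteq H$, and $\alpha\le s<\sigma$. Its successors lie outside $H\cup X\cup X^\downarrow$. By the choice of $y$, those in $J$ are scheduled after $\sigma$.

Slot $s$ is not blocking. Let $x$ be an earliest job of $H$ that is scheduled after $s$ and has no predecessor in slot $s$. Every predecessor of $x$ lies in $H$, is not in slot $s$, and has no predecessor in slot $s$. By the choice of $x$, those in $J$ are scheduled before $s$. In particular, $x$ has no predecessor in the blocking slot $\sigma$, so $t(x)\le\sigma$. Then $(x,y)$ is an inversion, a contradiction. ∎

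### B. Proof of Theorem 2

Let $W=W(1)$. A 1-periodic schedule with period $W$ is given by integer *offsets* $s_v=t(v,0)$. It is feasible exactly when each residue class modulo $W$ contains the offsets of at most $m$ tasks, and

$$s_u<s_v+Wh(e)\quad\text{for all arcs } e=(u,v). \tag{9}$$

Self-loops always satisfy (9). Choose feasible offsets that minimize $\Phi=\sum_v s_v^2$, and let $H=I(\mathbf 0)$.

*Step 1: $|s_v|\le nW$ for all $v$.* Suppose some offset exceeds $nW$. The other $n-1$ offsets miss one of the intervals $(aW,(a+1)W]$ with $0\le a<n$. Subtract $W$ from every offset above that interval. The moved offsets remain positive and strictly larger than all the others, so (9) still holds. Residues are unchanged and $\Phi$ decreases, a contradiction. Offsets below $-nW$ are excluded symmetrically.

*Step 2: there is no inversion.* Suppose $x=(u,i)$ and $y=(v,j)$ form one, so $i<0\le j$. Let $\delta=t(x)-t(y)>0$. Then

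$$s_u-s_v=\delta+W(j-i)\ge\delta+W, \tag{10}$$

and in particular $u\ne v$. By the definition of an inversion, (9) is preserved if $s_u$ alone is lowered by at most $\delta$. It is also preserved if $s_v$ alone is raised by at most $\delta$.

If $\delta\ge W$, then (10) gives $s_u\ge W$ or $s_v\le-W$. Lower $s_u$ by $W$ in the first case, and otherwise raise $s_v$ by $W$. The offsets stay feasible and $\Phi$ decreases.

If $\delta<W$, lower $s_u$ by $\delta$ and raise $s_v$ by $\delta$. This exchanges their residues. Only an arc from $v$ to $u$ is tightened by both moves. Such an arc still satisfies (9), because the new value of $s_u-s_v$ is at least $W-\delta>0$. The potential drops by $2\delta(s_u-s_v-\delta)\ge2\delta W>0$.

Both cases contradict the choice of the offsets.

*Step 3: enumeration.* Apply Lemma 1 with $I=\emptyset$, $I'=V\times\mathbb Z$, $\alpha=-nW$ and $\beta=nW$. Its hypotheses hold by Steps 1 and 2. The jobs before the separator $\sigma$ form the ideal $I(r)=P(H,X)$, where

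$$r_v=\lceil(\sigma-s_v)/W\rceil\in[-2n,2n].$$

The slots $[\sigma,\sigma+W)$ execute exactly $B(r)$. Hence $r$ attains the minimum in (4). Also $X\subseteq B(r)\subseteq\Omega$, where $\Omega=V\times\{-2n,\dots,2n\}$.

The algorithm tries every $X\subseteq\Omega$ with $|X|\le m$. Iteration numbers never decrease along a dependence, so $P(H,X)\cap\Omega$ can be found by graph search inside $\Omega$. For each task $v$, the algorithm sets $r_v$ to the least $i\in[-2n,2n]$ with $(v,i)\notin P(H,X)$. It lists $r$ if all entries are defined and (3) holds. There are at most $(4n^2+n+1)^m$ trials, and one of them produces the optimal state above. ∎

### C. Proof of Theorem 3

*1) The formula for $W(1)$.* Add a self-loop of distance 1 at every task. This changes neither the 1-periodic schedules nor $\Gamma(G)$. For $u\ne v$, we now have $(u,i)\prec(v,j)$ exactly when $j-i\ge d(u,v)$. So $u$ and $v$ are adjacent in $\Gamma(G)$ exactly when some job of $u$ is incomparable with some job of $v$. The full slots in one period of a schedule thus form a matching, and $W(1)\ge n-\nu$, where $\nu=\nu(\Gamma(G))$.

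For the converse, number the tasks $0,\dots,n-1$ in a topological order of the arcs of distance 0. Define the *rank* $\rho(v,i)=ni+v$, which increases strictly along $\prec$.

Take a maximum matching and, for each of its edges, an incomparable pair $\{a,b\}$ of jobs of its two tasks. Make these choices so as to minimize $\Psi=\sum(\rho(a)-\rho(b))^2$ over the $\nu$ pairs. The translates of these pairs by whole iterations, together with the single jobs of unmatched tasks, partition all jobs into *groups*. Draw an arc $A\to A'$ if a job of $A$ precedes a job of $A'$. There are no self-arcs, and we claim that there are no cycles.

Suppose $A_1,\dots,A_\ell$ is a shortest cycle, with indices modulo $\ell\ge2$. Choose $a_j,b_j\in A_j$ with $a_j\prec b_{j+1}$. The relation $a_{j-1}\prec b_{j+1}$ is impossible: it would give a shorter cycle if $\ell\ge3$, and a self-arc if $\ell=2$. Hence $a_j\ne b_j$ and $b_j\not\prec b_{j+1}$ for all $j$.

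The job of least rank in these groups is one of the $a_j$. Relabel so that it is $a_2$. We make three observations.

- The jobs $a_1,a_2$ are incomparable. Rank excludes $a_1\prec a_2$, and $a_2\prec a_1$ would give $a_2\prec b_2$.
- The jobs $b_1,b_2$ are incomparable. We have excluded $b_1\prec b_2$, and $b_2\prec b_1$ would give $a_1\prec b_1$.
- The group $A_2$ is not a translate of $A_1$. By rank it could only be an earlier translate. Then $b_2$ would precede its own translate in $A_1$, and $a_1\prec b_2$ would give a self-arc.

So the four jobs belong to four different tasks, and we may replace the two pairs by $\{a_1,a_2\}$ and $\{b_1,b_2\}$. This changes $\Psi$ by

$$2\big(\rho(a_1)-\rho(b_2)\big)\big(\rho(b_1)-\rho(a_2)\big)<0,$$

a contradiction. The claim follows.

There are $n-\nu$ translation classes of groups. Choose a representative $R_p$ for each class $p$. Whenever a job of $R_p$ directly precedes a job of $R_{p'}$ translated by $g$ iterations, draw an arc $p\to p'$ of distance $g\in\mathbb Z$. Each class has a self-loop of distance 1. A circuit of nonpositive distance could be padded with self-loops to distance 0, and would then lift to a closed walk of groups. So all circuits are positive.

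The system $r_{p'}\le r_p+g$ therefore has an integer solution. Translating each $R_p$ by $r_p$ makes all distances nonnegative. Now execute the representatives one per slot, in a topological order of the arcs of distance 0, and repeat. This is a 1-periodic schedule with period $n-\nu$.

*2) The formula for $\lambda^*$.* By (2) and part 1, it suffices to prove $\lambda^*\ge W(2)/2$. Return to the original loop and add a self-loop of distance 2 at every task. Sorted two-processor schedules and 2-periodic schedules respect these arcs. By Lemma 2, neither $C(N)$ nor $W(2)$ changes.

Every task of $G^2$ now has a self-loop of distance 1. Thus, if two distinct tasks are nonadjacent in $\Gamma=\Gamma(G^2)$, all their jobs are comparable. Let $\Delta=2n-2\nu(\Gamma)$, so that $W(2)=n+\Delta/2$. If $\Delta=0$, the bound $\lambda^*\ge n/2$ finishes the proof.

Otherwise $\Delta\ge2$. By the Tutte–Berge formula [24], there is a vertex set $U$ such that $\Gamma-U$ has $|U|+\Delta$ odd connected components. For each odd component $Z$, choose a task $z$ in a different connected component of $\Gamma-U$. Every job $x$ of a task in $Z$ is comparable with the whole chain of jobs of $z$. By rank, it satisfies $(z,i)\prec x\prec(z,i+1)$ for exactly one $i$. Call the jobs of $Z$ with a common value of $i$ a *block*. By translation invariance, each block has exactly one job of each task in $Z$, so it has odd size.

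A job in a block can share its slot only with a job of the same block or a job of a task in $U$. Consider a schedule of $N$ iterations of $G^2$. It contains $(|U|+\Delta)N-O(1)$ complete blocks and $|U|N$ jobs of $U$. In each complete block, some job runs alone or beside a job of $U$. So at least $\Delta N-O(1)$ slots contain a single job, and

$$2C(2N)\ge2nN+\Delta N-O(1).$$

Dividing by $4N$ gives $\lambda^*\ge n/2+\Delta/4=W(2)/2$. ∎

### D. Proof of Theorem 4

Call a run *reducible* if some run with the same length and the same end states visits equivalent states at two different times. A run with a reducible segment is reducible. A component *moves* in a run if one of its jobs is executed. Let $L_j=(2nD(Q+1))^j$.

*Claim: every run of length $L_j$ in which at most $j$ components move is reducible.*

For $j=0$, the two states of the run are equal. For $j\ge1$, cut the run into $2nD(Q+1)$ segments of length $L_{j-1}$. If at most $j-1$ components move in some segment, we are done by induction. Otherwise the same $j$ components move in every segment. Group the segments into $Q+1$ consecutive *windows* of $2nD$ segments each.

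*Step 1: a separator in each window.* Consider a window from state $r$ to state $r'$. Each moving component $V_i$ executes at least $2nD$ jobs in it, so some $v\in V_i$ has $r'_v\ge r_v+2D$. By (5),

$$\min_{V_i}r'\ \ge\ r'_v-D\ \ge\ r_v+D\ \ge\ \max_{V_i}r .$$

Let $g$ equal the constant $\max_{V_i}r$ on each moving component $V_i$, and equal $r$ elsewhere. Then $g$ is a state and $r\le g\le r'$. Put $H=I(g)$ and $J=I(r')\setminus I(r)$.

Among all schedules of $J$ in the slots of the window, take one that minimizes $\sum_{x\in J\cap H}t(x)$. Sorting does not increase this sum, so by Lemma 2 we may take the minimizer to be a run from $r$ to $r'$. It has no inversion, since an exchange would lower the sum. Replace the window by this run.

Apply Lemma 1 with $\alpha,\beta$ the first and last slots of the window. We get a slot with job set $X$ such that the state $p$ at its beginning satisfies $I(p)=P(H,X)$. Since $I(p)$ contains $X^\downarrow$ and is disjoint from $X^\uparrow$, this equality is equivalent to

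$$H\setminus I(p)\subseteq X^\uparrow\quad\text{and}\quad I(p)\setminus H\subseteq X^\downarrow. \tag{11}$$

Doing this in every window gives $Q+1$ states $p$ at different times.

*Step 2: these states lie in at most $Q$ equivalence classes.* They all agree on the components that do not move. On each moving component, translate $p$, $g$ and $X$ together so that the least entry of $p$ is 0. Such translations preserve $\prec$. The entries of $p$ on these components now lie in $[0,D]$, and the jobs of $X$ have iteration numbers in $[0,D+m)$.

Next, replace the constant value of $g$ on each moving component by the nearest integer in $[0,D]$. This can only shrink the left sides in (11), so $I(p)=P(I(g),X)$ still holds. The translated state is therefore determined by $X$ and by at most $c$ integers in $[0,D]$. There are at most $Q$ possibilities. Two of the $Q+1$ states are equivalent, which proves the claim.

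The theorem now follows by induction on $T$. If $T\le L=L_c$, there is nothing to prove. Otherwise rearrange the first $L$ slots so that $r(a)$ and $r(b)$ are equivalent for some $0\le a<b\le L$. The part between them is a closed run of length at most $L$. Remove it, and translate the later part by $r(a)-r(b)$. What remains is a shorter closed run. The two lengths sum to $T$ and the two gains sum to $k$. ∎

### E. Proof of Theorem 5

Let $\Lambda$ be the value of the program in (7). It is feasible because the unit vectors are among its columns.

By Lemma 2, there is a closed run from $\mathbf 0$ to $N\mathbf 1$ of length $C(N)$. Decompose it by Theorem 4, and discard the pieces of gain zero. A remaining piece with length $T$ and gain $k$ has $k_j\le mT\le mL$ for all $j$. Repeating it in both directions gives a 1-periodic schedule of $G^k$, so $W(k)\le T$. Let $\mu_k$ be the number of pieces with gain $k$, divided by $N$. This is a feasible solution of cost at most $C(N)/N$. Hence $\Lambda\le\lambda^*$.

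Conversely, take a basic optimal solution $\mu$, which has at most $c$ nonzero entries. Put $\bar n=nmL$. Each $G^k$ has at most $\bar n$ tasks, so $W(k)\le\bar n$. By Step 1 of Appendix B, any $R$ consecutive iterations of $G^k$ fit into $(R+2\bar n)W(k)$ slots. These comprise $Rk_j$ iterations of component $j$.

Take $R=\lceil N\mu_k\rceil$ for each $k$ with $\mu_k>0$, and concatenate the schedules, renumbering iterations within each component. Every component completes at least $N$ iterations. Therefore

$$C(N)\le N\Lambda+c(2\bar n+1)\bar n\le N\Lambda+3c\bar n^2 .$$

This gives $\lambda^*\le\Lambda$ and the stated bound. ∎

### F. Proof of Theorem 6

Counting jobs gives $\lambda^*(G)\ge n/m$, and deleting jobs gives $\lambda^*(G)\ge\lambda^*(G_S)$.

For the other direction, let $C_S$ denote the function $C$ of the loop $G_S$. Fix $N>D$ and set

$$T=\max\Big\{\lceil nN/m\rceil,\ \max_{1\le|S|\le m-1}C_S(N)\Big\}.$$

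We prove that, for every integer $M\ge1$,

$$C\big(M(N-D)\big)\le(M+c)\,T. \tag{12}$$

Dividing by $M(N-D)$, and letting $M\to\infty$ and then $N\to\infty$, gives the theorem. If $c\le m-1$, then $T\ge C(N)$ and (12) is immediate. So assume $c\ge m$.

Let $\mathcal K$ be the finite set of vectors $k\in\mathbb Z_{\ge0}^c$ such that the first $k_j$ iterations of all components $j$ can be scheduled together in $T$ slots.

*Claim: for all prices $\pi\in\mathbb R_{\ge0}^c$, some $k\in\mathcal K$ has $\pi\cdot k\ge(N-D)\sum_j\pi_j$.*

Let $w_j=\pi_j/n_j$ be the price per job, and number the components so that $w_1\ge\dots\ge w_c$. By the choice of $T$ and Lemma 2, there is a run $r(0),\dots,r(T)$ from $\mathbf 0$ that executes $N$ iterations of components $1,\dots,m-1$ and nothing else.

We build a second run $p$ from $\mathbf 0$, with $p(\tau)\ge r(\tau)$ for all $\tau$, that executes exactly $m$ jobs in every slot, all from components $1,\dots,m$. Given $p(\tau)$, first advance to the coordinatewise maximum of $p(\tau)$ and $r(\tau+1)$. Since $p(\tau)$ is a state and $p(\tau)\ge r(\tau)$, this step satisfies (6). Suppose it executes $a\le m$ jobs.

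At least $m-a$ of the first $m$ components are untouched by this step. Each of them contains a task $v$ with $p_v(\tau)<p_u(\tau)+h(e)$ for every arc $e=(u,v)$ entering $v$. Otherwise, following tight arcs backwards would produce a circuit of distance 0. Execute one job of such a task in each of $m-a$ untouched components. This defines $p(\tau+1)$, and (6) still holds.

Let $N_j$ be the number of jobs of component $j$ executed by $p$. Then $N_j\ge Nn_j$ for $j<m$, $N_j=0$ for $j>m$, and $\sum_jN_j=mT\ge nN$. Hence

$$\sum_jw_jN_j=w_m\,mT+\sum_{j<m}(w_j-w_m)N_j\ \ge\ N\Big(w_mn+\sum_{j<m}(w_j-w_m)n_j\Big)\ \ge\ N\sum_j\pi_j .$$

Let $k_j=\min_{V_j}p(T)$. Then $k\in\mathcal K$, and $k_j\ge N_j/n_j-D$ by (5). The claim follows.

Now consider the linear program

$$\min\Big\{\sum_{k\in\mathcal K}\mu_k\ :\ \sum_{k\in\mathcal K}\mu_kk\ge(N-D)\mathbf 1,\ \mu\ge0\Big\}.$$

Its dual maximizes $(N-D)\sum_j\pi_j$ over $\pi\ge0$ with $\pi\cdot k\le1$ for all $k\in\mathcal K$. The dual is feasible, and by the claim its value is at most 1. So the primal has a basic solution with $\sum_k\mu_k\le1$ and at most $c$ nonzero entries.

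Concatenate $\lceil M\mu_k\rceil$ copies of a $T$-slot schedule for each $k$. This uses at most $(M+c)T$ slots and completes at least $M(N-D)$ iterations of every component, which proves (12). ∎

### G. Proof of Corollary 3

By Theorem 6, it suffices to compute $\lambda^*(G_S)$ for the $O(n^{m-1})$ sets $S$ of at most $m-1$ components. For such a set, $L$ is polynomial in $n$ and $\eta$. The program (7) then has polynomially many columns, and each $G^k$ has polynomial size. Corollary 1 computes the coefficients $W(k)$. Linear programming gives the exact, rational value of $\lambda^*(G_S)$.

For the second statement, Theorem 5 shows that the number $T$ in Appendix F is at most $N\lambda^*+A$, for an explicit $A$ that is polynomial in $n$ and $\eta$. Let $K=M(N-D)$. Using (2), (12), $c\le n$ and $\lambda^*\ge1/m$, we get

$$\frac{W(K)}{K\lambda^*}\le\Big(1+\frac nM\Big)\frac{N+mA}{N-D}.$$

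For $M=\lceil3n/\varepsilon\rceil$ and $N=D+\lceil3(D+mA)/\varepsilon\rceil$, the right side is at most $(1+\varepsilon/3)^2\le1+\varepsilon$. Since $W(K)$ does not depend on the arcs between components, Corollary 1 applied to the original loop gives the required schedule. ∎
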